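# On Hankel determinants of Apéry-like numbers modulo $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each of the twelve sporadic solutions of Apéry's two recurrences and each odd prime $p$ not dividing its level, we determine the Hankel determinant of order $p^rn$ modulo $p^2$ for all $r,n\ge1$. As a consequence we prove Z.-W. Sun's conjecture that the Domb numbers satisfy
$$|D_{i+j}|_{0\le i,j<p}\equiv\begin{cases}(\frac{-1}p)(4x^2-2p)\pmod{p^2}&\text{if }p=x^2+3y^2\equiv1\pmod 3,\\0\pmod{p^2}&\text{if }p\equiv2\pmod3.\end{cases}$$
We also prove four other conjectures of his on Hankel determinants modulo $p^2$ or $p$.

## 1. Introduction

Throughout, $p$ denotes an odd prime and $\varepsilon=(\frac{-1}p)=(-1)^{(p-1)/2}$. When $p\equiv1\pmod3$ we write $p=x^2+3y^2$ with $x\equiv1\pmod3$. The Franel numbers, the Domb numbers and the two kinds of Apéry numbers are
$$f_n=\sum_{k=0}^n\binom nk^3,\qquad D_n=\sum_{k=0}^n\binom nk^2\binom{2k}k\binom{2n-2k}{n-k},$$
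$$A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2,\qquad B_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k.$$
For $p>3$, Z.-W. Sun [Su1] proved that
$$\sum_{k=0}^{p-1}\frac{f_k}{2^k}\equiv\begin{cases}2x-p/(2x)\pmod{p^2}&\text{if }p\equiv1\pmod3,\\ 3p\big/\binom{(p+1)/2}{(p+1)/6}\pmod{p^2}&\text{if }p\equiv2\pmod3,\end{cases}\tag{1.1}$$
and Z.-H. Sun [S, Theorem 5.1] proved that
$$\sum_{k=0}^{p-1}\frac{D_k}{16^k}\equiv\begin{cases}4x^2-2p\pmod{p^2}&\text{if }p\equiv1\pmod3,\\0\pmod{p^2}&\text{if }p\equiv2\pmod3.\end{cases}\tag{1.2}$$
Beukers [B] has explained many congruences of this kind by means of modular forms.

In 2013 Z.-W. Sun [Su2] conjectured that the same quantities give certain Hankel determinants of order $p$ modulo $p^2$. He also predicted that certain Hankel determinants of order $(p+1)/2$ vanish modulo $p$. Zhu and Sun [ZS] proved his companion conjectures on divisibility by powers of small primes, and proofs of two related congruences modulo $p$ are reported in [Ad]. To our knowledge, the five conjectures treated below have remained open. The Gessel–Lucas congruences of Straub [St] describe the entries of such matrices modulo $p^2$, but they do not evaluate the determinants.

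Consider the recurrences
$$(n+1)^2u_{n+1}=(an^2+an+b)u_n-cn^2u_{n-1},\tag{1.3}$$
$$(n+1)^3u_{n+1}=(2n+1)(an^2+an+b)u_n-cn^3u_{n-1},\tag{1.4}$$
with $u_{-1}=0$ and $u_0=1$. The twelve *sporadic* integer solutions, found by Zagier [Z] and by Almkvist and Zudilin [AZ], have the following parameters $(a,b,c)$ and levels $N$.

| $N$ | 5 | 6 | 6 | 6 | 8 | 9 |
|---|---|---|---|---|---|---|
| (1.3) | $(11,3,-1)$ | $(7,2,-8)$ | $(10,3,9)$ | $(17,6,72)$ | $(12,4,32)$ | $(9,3,27)$ |
| (1.4) | $(11,5,125)$ | $(7,3,81)$ | $(10,4,64)$ | $(17,5,1)$ | $(12,4,16)$ | $(9,3,-27)$ |

The first three solutions of (1.3) are $B_n$, $f_n$ and $g_n=\sum_k\binom nk^2\binom{2k}k$. The triples $(10,4,64)$ and $(17,5,1)$ give $D_n$ and $A_n$.

For $\delta\in\{0,1\}$ put
$$H_n^{(\delta)}=|u_{i+j+\delta}|_{0\le i,j<n},\qquad H_n=H_n^{(0)},\qquad Q_n(X)=|u_{i+j}X-u_{i+j+1}|_{0\le i,j<n}.$$
Thus $Q_n$ is the $n$th orthogonal polynomial for the moments $u_k$, with leading coefficient $H_n$. Define
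$$\Lambda(X)=u_{p-1}^{\,p}\sum_{k=0}^{p-1}u_k\Big(\frac Xc\Big)^k,\qquad \Lambda^*(X)=\sum_{k=0}^{p-1}u_kX^{p-1-k}.$$
We call the case $u_n=B_n$, $p\equiv\pm2\pmod5$ *exceptional*. Set $(\Lambda_0,\Lambda_1)=(\Lambda^*,\Lambda)$ in that case, and $(\Lambda_0,\Lambda_1)=(\Lambda,\Lambda^*)$ otherwise.

**Theorem 1.1.** *Let $(u_n)$ be one of the twelve sporadic sequences, and suppose that $p\nmid N$. For all positive integers $r,n$ and $\delta\in\{0,1\}$,*
$$H^{(\delta)}_{p^rn}\equiv H_n^{(\delta)}\big(\varepsilon^n\operatorname{Res}(\Lambda_\delta,Q_n)\big)^{(p^r-1)/(p-1)}\pmod{p^2},\tag{1.5}$$
*where the resultant is taken with formal degrees $p-1$ and $n$.*

Since $Q_1(X)=X-u_1$ and $A_{p-1}\equiv1\pmod p$, we obtain the following at once.

**Corollary 1.1.** *Under the same hypotheses, $H_{p^2n}H_n^p\equiv H_{pn}^{p+1}\pmod{p^2}$. Also, for $p>3$,*
$$|A_{i+j}|_{0\le i,j<p}\equiv\varepsilon\sum_{k=0}^{p-1}5^kA_k,\qquad |A_{i+j+1}|_{0\le i,j<p}\equiv\varepsilon\sum_{k=0}^{p-1}5^{p-k}A_k\pmod{p^2}.$$

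*Remark* 1.1. The exceptional case is necessary. For $u_n=B_n$ and $p=7$ we have $H_7\equiv-\Lambda^*(3)\equiv4\pmod{49}$, while $-\Lambda(3)\equiv25\pmod{49}$.

The next theorem confirms Sun's three conjectures modulo $p^2$ in [Su2, A228289 and A228456]. It involves the sequences
$$h_n=\sum_{k=0}^n\binom nk^2\frac{\binom{2k}k}{k+1},\qquad P_n=2^n\sum_{k}\binom n{2k}\binom{2k}k^24^{n-2k},$$
the latter being the Catalan–Larcombe–French numbers.

**Theorem 1.2.** (i) *If $p>3$, then*
$$|D_{i+j}|_{0\le i,j<p}\equiv\begin{cases}\varepsilon(4x^2-2p)\pmod{p^2}&\text{if }p\equiv1\pmod3,\\0\pmod{p^2}&\text{if }p\equiv2\pmod3.\end{cases}$$

(ii) *If $p>3$, then*
$$|h_{i+j}|_{0\le i,j<p}\equiv\begin{cases}\varepsilon\,(2x-p/(2x))\pmod{p^2}&\text{if }p\equiv1\pmod3,\\-3\varepsilon p\big/\binom{(p+1)/2}{(p+1)/6}\pmod{p^2}&\text{if }p\equiv2\pmod3.\end{cases}$$

(iii) *For every odd prime $p$, $|P_{i+j}|_{0\le i,j<p}\equiv\varepsilon\pmod{p^2}$.*

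The last theorem confirms his two conjectures modulo $p$ in [Su2, A225776 and A228143].

**Theorem 1.3.** (i) *If $p\equiv5,13,17\pmod{24}$, then $p$ divides $|f_{i+j}|_{0\le i,j\le(p-1)/2}$.*

(ii) *If $p\equiv13,17\pmod{20}$ or $p\equiv11,19\pmod{40}$, then $p$ divides $|B_{i+j}|_{0\le i,j\le(p-1)/2}$.*

The idea behind Theorem 1.1 is to read a Hecke operator as a quadrature formula modulo $p^2$. This formula has exactly as many nodes as the determinant has rows, so the determinant factors. The situation resembles that of orthogonal polynomials under a polynomial mapping [GV]. A Clausen-type identity lets us treat (1.3) and (1.4) together. Theorem 1.3 comes instead from an action of the quaternion group on the Hankel form. Each of Sections 2–4 is devoted to one theorem.

## 2. Proof of Theorem 1.1

Fix $r\ge1$ and put $M=p^r$ and $\rho=(M-1)/(p-1)$, so that $(-1)^{(M-1)/2}=\varepsilon^\rho$. On $\mathcal R=\mathbb Z_p[[q]][q^{-1}]$ we use the operators
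$$\theta=q\frac d{dq},\qquad U\sum c_mq^m=\sum c_{pm}q^m,\qquad (Vf)(q)=f(q^p),\qquad(\mathcal Nf)(q^p)=\prod_{\zeta^p=1}f(\zeta q).$$
The last one is Coleman's norm operator [Col]. It is multiplicative, $\mathcal Nq=q$, and $\mathcal NVf=f^p$.

**Lemma 2.1.** (i) *If $f,g$ are units of $\mathcal R$ and $f\equiv g\pmod p$, then $\mathcal Nf\equiv\mathcal Ng\pmod{p^2}$.*

(ii) *If $E$ is a unit of $\mathbb Z_p[[s,s']]$, then*
$$\prod_{\zeta^M=\zeta'^M=1}E(\zeta s,\zeta's')\equiv E(s^M,s'^M)^M\pmod{p^2}.$$

*Proof.* For any series $h$ over a torsion-free ring,
$$\prod_{\zeta^p=1}(1+ph(\zeta q))\equiv1+p\sum_{\zeta^p=1}h(\zeta q)\equiv1\pmod{p^2}.\tag{2.1}$$
This gives (i).

Reduction modulo $1-\zeta$ shows that $\prod_{\zeta^p=1}E(\zeta s,s')\equiv E(s,s')^p\equiv E(s^p,s'^p)\pmod p$. So this product equals $E(s^p,s'^p)(1+ph)$ for some $h\in\mathbb Z_p[[s,s']]$. Applying (2.1) in the variable $s'$ gives (ii) for $r=1$. The two-variable norm is multiplicative and respects congruences modulo $p^2$, so the general case follows by iteration. $\square$

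**Lemma 2.2.** *Let $z\in q^{-1}+\mathbb Z_p[[q]]$ and $\phi\in\mathcal R$. Let $t_\nu,q_\nu$ $(1\le\nu\le n)$ be independent variables, and put $\xi_\nu=z(q_\nu)$. Then, modulo $p^2$,*
$$\Big|\sum_{\nu=1}^nt_\nu\, U^r(-z^{i+j}\phi\,\theta z)(q_\nu)\Big|_{0\le i,j<Mn}\equiv\varepsilon^{n\rho}\prod_{\mu<\nu}(\xi_\mu-\xi_\nu)^{2M}\prod_{\nu=1}^n\big(-t_\nu\,\theta z(q_\nu)\big)^M(\mathcal N^r\phi)(q_\nu).$$

*Proof.* The symmetric series
$$E(s,s')=\frac{z(s)-z(s')}{1/s-1/s'}$$
is a unit of $\mathbb Z_p[[s,s']]$, and $E(s,s)=-s\,\theta z(s)$. Write $q_\nu=s_\nu^M$. Let $S$ be the set of the $Mn$ elements $s=\zeta s_\nu$ with $\zeta^M=1$, and put $t(s)=t_\nu$ for such an $s$. The $(i,j)$ entry of our matrix is
$$\sum_{s\in S}\frac{t(s)\phi(s)E(s,s)}{Ms}\,z(s)^{i+j}.$$
By Vandermonde's formula, the determinant equals
$$\prod_{s\in S}\frac{t(s)\phi(s)}{Ms}\cdot\prod_{\{s,s'\}\subseteq S,\ s\ne s'}\Big(\frac1s-\frac1{s'}\Big)^2\cdot\prod_{(s,s')\in S^2}E(s,s').$$
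The first factor is $\prod_\nu t_\nu^M(\mathcal N^r\phi)(q_\nu)/(M^Mq_\nu)$. The second is the discriminant of $\prod_\nu(X^M-1/q_\nu)$, namely
$$\varepsilon^{n\rho}\prod_\nu M^Mq_\nu^{1-M}\prod_{\mu<\nu}\Big(\frac1{q_\mu}-\frac1{q_\nu}\Big)^{2M}.$$
Thus the powers of $M$ cancel. By Lemma 2.1(ii), the third factor is congruent to $\prod_{\mu,\nu}E(q_\mu,q_\nu)^M$ modulo $p^2$. Multiplying the three factors gives the result. $\square$

We next recall the modular parametrizations; see [Z], [Coo] and [B]. Replacing $u_n$ by $(-1)^nu_n$ changes $(a,b,c)$ to $(-a,-b,c)$ and does not affect the validity of (1.5). So we may choose these signs freely.

Let $q=e^{2\pi i\tau}$ and $\eta_d=q^{d/24}\prod_{m\ge1}(1-q^{dm})$. In each row below, the solution of (1.3) with parameters $(a_0,b_0,c_0)$ satisfies $w_0=\sum_{n\ge0}u_nz_0^{-n-1}$.

| $(a_0,b_0,c_0)$ | $z_0$ | $w_0$ | $z_0-a_0+c_0/z_0$ | $W$ |
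|---|---|---|---|---|
| $(11,3,-1)$ | $q^{-1}\prod_m(1-q^m)^{-5(\frac m5)}$ | $q\prod_m\frac{(1-q^m)^2}{(1-q^{5m-2})^5(1-q^{5m-3})^5}$ | $(\eta_1/\eta_5)^6$ | $\langle2\rangle$ |
| $(7,2,-8)$ | $\frac{\eta_2^3\eta_3^9}{\eta_1^3\eta_6^9}$ | $\frac{\eta_1\eta_6^6}{\eta_2^2\eta_3^3}$ | $\big(\frac{\eta_1\eta_2}{\eta_3\eta_6}\big)^4$ | $W_2$ |
| $(10,3,9)$ | $\frac{\eta_2^8\eta_3^4}{\eta_1^4\eta_6^8}$ | $\frac{\eta_1\eta_6^6}{\eta_2^2\eta_3^3}$ | $\big(\frac{\eta_1\eta_3}{\eta_2\eta_6}\big)^6$ | $W_3$ |
| $(-17,-6,72)$ | $\frac{\eta_1^5\eta_3}{\eta_2\eta_6^5}$ | $\frac{\eta_1\eta_6^6}{\eta_2^2\eta_3^3}$ | $\big(\frac{\eta_2\eta_3}{\eta_1\eta_6}\big)^{12}$ | $W_6$ |
| $(-12,-4,32)$ | $\frac{\eta_1^4\eta_4^2}{\eta_2^2\eta_8^4}$ | $\eta_8^4/\eta_4^2$ | $\big(\frac{\eta_2\eta_4}{\eta_1\eta_8}\big)^8$ | $W_8$ |
| $(-9,-3,27)$ | $\eta_1^3/\eta_9^3$ | $\eta_9^3/\eta_3$ | $\big(\frac{\eta_3^2}{\eta_1\eta_9}\big)^6$ | $W_9$ |

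Let $\Gamma=\Gamma_1(5)$ if $N=5$, and $\Gamma=\Gamma_0(N)$ otherwise. We use the following standard facts.

- The curve $X(\Gamma)$ has genus zero, four cusps and no elliptic points.
- The function $z_0$ is a Hauptmodul. Its values at the cusps are $\infty$, $0$ and the two roots of $X^2-a_0X+c_0$.
- The form $w_0$ has weight one, with a quadratic character if $N\neq5$. Its only zero is a simple one at $z_0=\infty$.
- The diamond or Atkin–Lehner operator $W$ sends $z_0$ to $c_0/z_0$.

For a solution of (1.3), put $\kappa=2$ and $(z,w)=(z_0,w_0)$. For a solution of (1.4), put $\kappa=3$ and
$$(a,b,c)=(-a_0,\ 2b_0-a_0,\ a_0^2-4c_0),\qquad z=z_0-a_0+\frac{c_0}{z_0},\qquad w=z_0w_0^2.$$
In both cases
$$w=\sum_{n\ge0}u_nz^{-n-1}.\tag{2.2}$$
For $\kappa=3$ this is the Clausen-type identity of Almkvist, van Straten and Zudilin [ASZ].

Set $G=-w\,\theta z\in1+q\mathbb Z[[q]]$. By (2.2) and the change of variable formula for residues, the constant term of the $q$-series $z^mG$ is $u_m$.

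**Lemma 2.3.** *For each $m\ge0$ there is an integer $\gamma_m$ with*
$$U(z^mG)\equiv\gamma_mz^{\lfloor m/p\rfloor}G\pmod{p^2}.$$

*Proof.* The form $G$ has weight $\kappa+1$, and for $\kappa=3$ it equals $-w_0^2(z_0-c_0/z_0)\theta z_0$. Hence all its zeros on $X(\Gamma)$ are simple. They are the cusps where $z$ is finite and, if $\kappa=3$, the two fixed points $z_0=\pm\sqrt{c_0}$ of $W$. If $\kappa=3$, the divisor of $w$ is $W$-invariant, so $w$ and $G$ are eigenforms of $W$.

The Hecke operator $T_p=U+p^\kappa V\langle p\rangle$ acts on weakly holomorphic forms of weight $\kappa+1$. It commutes with $W$ if $\kappa=3$ or $N=5$. Therefore
$$T_p(z^mG)=R(z)G$$
for a rational function $R$. In the upper half-plane, $R(z)$ could only have simple poles, at the fixed points of $W$ when $\kappa=3$. A function of $z$ has even order at these points, so there are no such poles.

Call $\gcd(d,N)$ the *type* of a cusp with denominator $d$. Cusps of the same type have the same width. The matrices defining $T_p$ have determinant $p$ and lower left entry divisible by $N$, so they preserve types. Consequently, if a form has order at least $\nu>0$ at all cusps of one type, then its image under $T_p$ has order at least $\nu/p$ at those cusps.

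Suppose first that $(\kappa,N)\ne(2,5)$. Then $z$ is an eta quotient, so its order at a cusp depends only on the type. Thus $T_p(z^mG)$ vanishes at every cusp where $z$ is finite, and $R$ is a polynomial. At the cusps with $z=0$ the form $z^mG$ has order $m+1$. Hence $R$ has order at least $(m+1)/p-1$ at $0$, which means that $X^{\lfloor m/p\rfloor}$ divides $R$. Finally, $\langle p\rangle$ acts on $z^mG$ by $\pm1$. So $R\in\mathbb Z[X]$ and $R(z)G\equiv U(z^mG)\pmod{p^2}$.

Now let $(\kappa,N)=(2,5)$. The cusps $z=0,\infty$ form one type, so $R$ is a Laurent polynomial. Comparing divisors and using $W^2=\langle-1\rangle$ gives $w|W=\pm zw$. It follows that $(z^jG)|W=\pm z^{-j-1}G$ for all $j\in\mathbb Z$. Hence $T_p\equiv U\pmod{p^2}$ on these forms, and $R$ has integer coefficients. Applying $W$, we get
$$R(-1/z)z^{-1}G\equiv\pm U(z^{-m-1}G)=O(q^{\lfloor m/p\rfloor+1})\pmod{p^2}.$$
So here too $R$ has no terms of degree less than $\lfloor m/p\rfloor$ modulo $p^2$.

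In all cases $R(z)G\equiv U(z^mG)=O(q^{-\lfloor m/p\rfloor})\pmod{p^2}$. This excludes terms of degree greater than $\lfloor m/p\rfloor$. $\square$

By iteration there are integers $\gamma_{m,r}$ with $U^r(z^mG)\equiv\gamma_{m,r}z^{\lfloor m/M\rfloor}G\pmod{p^2}$. Taking constant terms gives $u_m\equiv\gamma_{m,r}u_{\lfloor m/M\rfloor}\pmod{p^2}$. So the polynomial
$$F_\delta(Y_0,\dots,Y_{2n-1})=\big|\gamma_{i+j+\delta,r}\,Y_{\lfloor(i+j+\delta)/M\rfloor}\big|_{0\le i,j<Mn}$$
satisfies
$$F_\delta(u_0,\dots,u_{2n-1})\equiv H^{(\delta)}_{Mn}\pmod{p^2}.\tag{2.3}$$
Now substitute $Y_k=\sum_{\nu=1}^nt_\nu\xi_\nu^k$, where $\xi_\nu=z(q_\nu)$, and put
$$\Delta=|Y_{i+j}|_{0\le i,j<n}=\prod_\nu t_\nu\prod_{\mu<\nu}(\xi_\mu-\xi_\nu)^2.$$
Apply Lemma 2.2 with $\phi=z^\delta w$ and with $t_\nu/G(q_\nu)$ in place of $t_\nu$. It yields
$$F_\delta(Y_0,\dots,Y_{2n-1})\equiv\varepsilon^{n\rho}\Delta^M\prod_{\nu=1}^n\frac{\mathcal N^r(z^\delta w)}{w^M}(q_\nu)\pmod{p^2}.\tag{2.4}$$

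**Lemma 2.4.** *Put $\lambda=w/Vw$ and $\lambda^*=\lambda z^p/Vz$. Then*
$$\lambda\equiv\Lambda(z),\qquad\lambda^*\equiv\Lambda^*(z)\pmod{p^2},\tag{2.5}$$
*and*
$$\mathcal N^r(z^\delta w)\equiv z^\delta w^M\Lambda_\delta(z)^\rho\pmod{p^2}.\tag{2.6}$$

*Proof.* The norm $\mathcal N(1-q^m)$ equals $1-q^m$ if $p\nmid m$, and $(1-q^{m/p})^p$ if $p\mid m$. So for $f=q^j\prod_m(1-q^m)^{e(m)}$ we have
$$\mathcal Nf=f\,\tilde f^{\,p}/V\tilde f,\qquad\text{where }\tilde f=q^{j'}\prod_m(1-q^m)^{e(pm)}$$
and $j'$ is any integer. The table shows that for $f\in\{w,zw\}$ we may take $\tilde f=f$, except that in the exceptional case $f\mapsto\tilde f$ interchanges $w$ and $zw$. Put
$$\lambda_\delta=\frac{\mathcal N(z^\delta w)}{z^\delta w^p}.$$
Then $(\lambda_0,\lambda_1)=(\lambda^*,\lambda)$ in the exceptional case, and $(\lambda_0,\lambda_1)=(\lambda,\lambda^*)$ otherwise.

To prove (2.5), use (2.4) with $n=r=1$ and $t_1=1$. It reads
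$$z^\delta\lambda_\delta\equiv\varepsilon F_\delta(1,z)\pmod{p^2}.$$
The last row of the matrix defining $F_1(1,X)$ is divisible by $X$. Hence both $\lambda$ and $\lambda^*$ are congruent modulo $p^2$ to polynomials in $z$. Their $q$-expansions show that these polynomials are monic of degree $p-1$. Since $\lambda^*=z^pw/V(zw)$ and $V(zw)=1+O(q^p)$, (2.2) gives $\lambda^*\equiv\Lambda^*(z)$.

Write $\lambda\equiv\sum_{k<p}\ell_kz^k\pmod{p^2}$. Let $\beta(n)$ be the coefficient of $u_n$ in the recurrence, so that $\beta(-1-n)=(-1)^\kappa\beta(n)$. Define a differential operator $\mathcal D$ in $z$ by
$$\mathcal Dz^k=(k+1)^\kappa z^{k+1}-\beta(k)z^k+ck^\kappa z^{k-1}.\tag{2.7}$$
The recurrence says that $\mathcal Dw=0$. Since $z$ is $\Gamma$-invariant, $\mathcal D$ also kills $w(\gamma\tau)$ for every $\gamma\in\Gamma$, and hence it kills $w\log q$. Therefore
$$\mathcal D(wf)=\sum_{i=2}^\kappa d_i\,\theta^if\qquad(f\in\mathcal R)$$
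with fixed $d_i\in\mathcal R$. As $\theta^iV=p^iV\theta^i$, it follows that $\mathcal D\lambda\equiv0\pmod{p^2}$. By (2.7), the numbers $c^k\ell_k$ satisfy the recurrence for $u_k$ modulo $p^2$. Since $p\nmid c$, we get $\ell_k\equiv\ell_0u_k/c^k$ for $k<p$.

It remains to find $\ell_0$. The matrix defining $F_0(1,0)$ vanishes below its antidiagonal. So outside the exceptional case
$$\ell_0\equiv\varepsilon F_0(1,0)\equiv u_{p-1}^p\pmod{p^2}.$$
In the exceptional case $c=-1$ and $B_{p-1}\equiv1+\sum_{k=1}^{p-1}p/k\equiv1\pmod{p^2}$. Then $\ell_{p-1}\equiv1$ gives $\ell_0\equiv1\equiv u_{p-1}^p$. This proves (2.5), and so $\lambda_\delta\equiv\Lambda_\delta(z)\pmod{p^2}$.

Finally, $\lambda_0\equiv\lambda_1\equiv\lambda\pmod p$ and $\mathcal N\lambda=\mathcal Nw/w^p=\lambda_0$. By Lemma 2.1(i), $\mathcal N\lambda_\delta\equiv\lambda_0\pmod{p^2}$. Induction on $r$ now gives
$$\mathcal N^r(z^\delta w)\equiv z^\delta w^M\lambda_\delta\lambda_0^{\rho-1}\pmod{p^2}.$$
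Since $p\mid\rho-1$, we have $\lambda_0^{\rho-1}\equiv\lambda_\delta^{\rho-1}\pmod{p^2}$, and (2.6) follows. $\square$

*Remark* 2.1. For the sequences other than $B_n$, the second congruence in (2.5) is due to Beukers [B].

*Proof of Theorem* 1.1. Let $Q(X)=|Y_{i+j}X-Y_{i+j+1}|_{0\le i,j<n}$. Under the substitution $Y_k=\sum_\nu t_\nu\xi_\nu^k$ we have $Q(X)=\Delta\prod_\nu(X-\xi_\nu)$, and hence
$$\operatorname{Res}(\Lambda_\delta,Q)=\Delta^{p-1}\prod_\nu\Lambda_\delta(\xi_\nu),\qquad|Y_{i+j+\delta}|_{0\le i,j<n}=\Delta\prod_\nu\xi_\nu^\delta.$$
As $M=1+(p-1)\rho$, (2.4) and (2.6) show that
$$F_\delta(Y_0,\dots,Y_{2n-1})\equiv|Y_{i+j+\delta}|_{0\le i,j<n}\big(\varepsilon^n\operatorname{Res}(\Lambda_\delta,Q)\big)^\rho\pmod{p^2}\tag{2.8}$$
holds after this substitution.

The elements $t_\nu,\xi_\nu$ are algebraically independent modulo $p$. The Jacobian of $Y_0,\dots,Y_{2n-1}$ with respect to them is $\pm\prod_\nu t_\nu\prod_{\mu<\nu}(\xi_\mu-\xi_\nu)^4$, which is nonzero modulo $p$. So the substitution is injective modulo $p$, and therefore also modulo $p^2$. Thus (2.8) is a congruence between polynomials in independent variables $Y_k$. Setting $Y_k=u_k$ and using (2.3), we obtain (1.5). $\square$

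## 3. Proof of Theorem 1.2

For any linear functional $L$ on polynomials in $T$, the determinant $|L((T-e)^{i+j})|_{0\le i,j<n}$ is independent of $e$. Indeed, the change of basis from the $T^i$ to the $(T-e)^i$ is unitriangular.

In this section $L(T^n)=g_n$, and $(z,w)$ is the pair attached to $g_n$. Comparing constant terms shows that the other two Hauptmoduls of level 6 in the table are $z-1$ and $z-9$. Also $w=\sum_nL((T-e)^n)(z-e)^{-n-1}$ for every $e$. Hence $L((T-1)^n)=f_n$, and $L((T-9)^n)$ is the solution of (1.3) with parameters $(-17,-6,72)$. For $p>3$ and $e\in\{0,1,9\}$ put
$$\sigma_e=\sum_{k=0}^{p-1}\frac{L((T-e)^k)}{(3-e)^k}.$$
Thus $\sigma_1$ is the sum in (1.1). We also note that
$$g_{p-1}\equiv\sum_{k=0}^{p-1}\binom{2k}k\equiv\sum_k\binom{(p-1)/2}k(-4)^k\equiv\Big(\frac{-3}p\Big)\pmod p.\tag{3.1}$$

**Lemma 3.1.** *For all $n\ge0$, $6h_n=9g_n-g_{n+1}$.*

*Proof.* Let $K=(s_1+s_2+s_3)(s_1^{-1}+s_2^{-1}+s_3^{-1})=3+\sum_{i\ne j}s_i/s_j$. Expanding in powers of $s_3$ shows that the constant terms of $K^n$ and $K^ns_1/s_2$ are respectively $g_n$ and
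$$\sum_k\binom nk^2\binom{2k}{k+1}=g_n-h_n.$$
By symmetry, $g_{n+1}=3g_n+6(g_n-h_n)$. $\square$

**Lemma 3.2.** *If $p>3$, then $\sigma_9\equiv(\frac{-3}p)\sigma_1\pmod{p^2}$.*

*Proof.* Let $\Lambda$ be the polynomial attached to $g_n$, and put
$$S_e(X)=\sum_{k=0}^{p-1}L((T-e)^k)(X-e)^{p-1-k}.$$
The three sequences have the same $w$, and hence the same $\lambda$. By (2.5),
$$S_e(z)\equiv\Lambda(z)\,\omega_e\pmod{p^2},\qquad\text{where }\omega_e=\frac{(z-e)^p}{Vz-e}\equiv1\pmod p.$$
Since $\omega_e^{-1}\equiv2-\omega_e\pmod{p^2}$, we get
$$(z-e)^p\big(2\Lambda(z)-S_e(z)\big)+e\Lambda(z)\equiv\Lambda(z)\,Vz\pmod{p^2}.$$
So the left side, as a polynomial in $z$ modulo $p^2$, does not depend on $e\in\{0,1,9\}$.

Evaluate this polynomial at $3$. Write $\ell=\Lambda(3)$ and $d=3-e$, so that $S_e(3)=d^{p-1}\sigma_e$. Both $d^{p-1}-1$ and $\sigma_e-\ell$ are divisible by $p$. Hence the value is
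$$d\big(2d^{p-1}\ell-d^{2p-2}\sigma_e\big)+e\ell\equiv3\ell+d(\ell-\sigma_e)\pmod{p^2}.$$
It follows that
$$3(\ell-\sigma_0)\equiv2(\ell-\sigma_1)\equiv-6(\ell-\sigma_9)\pmod{p^2}.$$
By the definition of $\Lambda$ and (3.1), $\ell=g_{p-1}^p\sigma_0\equiv(\frac{-3}p)\sigma_0\pmod{p^2}$. If $p\equiv1\pmod3$, this gives $\sigma_1\equiv\sigma_9\equiv\ell$. If $p\equiv2\pmod3$, it gives $\sigma_1\equiv-2\ell$ and $\sigma_9\equiv2\ell$. $\square$

*Proof of Theorem* 1.2. (i) In the sum defining $D_{p-1}$, only the term $k=(p-1)/2$ is prime to $p$, and so $D_{p-1}\equiv1\pmod p$. Here $u_1=4$ and $c=64$. Theorem 1.1 with $r=n=1$ and $\delta=0$ gives
$$|D_{i+j}|_{0\le i,j<p}\equiv\varepsilon\Lambda(4)\equiv\varepsilon\sum_{k=0}^{p-1}\frac{D_k}{16^k}\pmod{p^2}.$$
Now apply (1.2).

(ii) By Lemma 3.1, $h_n=-L((T-9)T^n)/6$. Apply Theorem 1.1 with $r=n=\delta=1$ to the sequence $L((T-9)^n)$, for which $u_1=-6$. We obtain
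$$|h_{i+j}|_{0\le i,j<p}=(-6)^{-p}\big|L((T-9)^{i+j+1})\big|_{0\le i,j<p}\equiv\varepsilon\sigma_9\pmod{p^2}.$$
The assertion follows from Lemma 3.2 and (1.1).

(iii) This part is elementary. Let $v_{2k}=\binom{2k}k^2$ and $v_{2k+1}=0$, so that $P_n=2^n\sum_m\binom nm4^{n-m}v_m$. By the observation at the start of this section,
$$|P_{i+j}|_{0\le i,j<p}=2^{p(p-1)}|v_{i+j}|_{0\le i,j<p}.$$
Since $p^2\mid v_m$ for $p\le m\le2p-2$, the right side is congruent to $\varepsilon(2^{p-1}v_{p-1})^p$ modulo $p^2$. As $2^{p-1}v_{p-1}\equiv1\pmod p$, this is congruent to $\varepsilon$. $\square$

## 4. Proof of Theorem 1.3

In this section we work over $\overline{\mathbb F}_p$ and put $n=(p-1)/2$. Let $(u_k)$ be any integer solution of (1.3) with $a,b,c\in\mathbb Z$ and $p\nmid c(a^2-4c)$. Put $\Pi(X)=X(X^2-aX+c)$. For each root $e$ of $\Pi$ define
$$\chi(e)=\frac{\Lambda^*(e)}{(-\Pi'(e))^n}.$$
Now let $L(T^k)=u_k$. Since $\binom{p-1}k\equiv(-1)^k\pmod p$, we have $\Lambda^*(X)=L((X-T)^{p-1})$.

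**Lemma 4.1.** *The determinant $H_{n+1}$ is divisible by $p$ in each of the following cases:*

(a) *$p\equiv1\pmod4$ and $\chi(e)=-1$ for some root $e$ of $\Pi$;*

(b) *$p\equiv3\pmod8$ and $\chi(e)=\chi(e')=1$ for two distinct roots $e,e'$ of $\Pi$.*

*Proof.* The operator (2.7) is $\mathcal D=\frac d{dX}\Pi\frac d{dX}+X-b$. It commutes with multiplication by $X^p$, and
$$\mathcal D\sum_{k=0}^{p-1}u_kX^{-k-1}=-p^2u_pX^{-p}+cp^2u_{p-1}X^{-p-1}=0.$$
Hence $\mathcal D\Lambda^*=0$. In the variable $X-e$ the operator $\mathcal D$ has the same shape, with new parameters $(a',b',c')$, where $c'=\Pi'(e)\ne0$. Moreover
$$\Lambda^*(X)=\sum_{k=0}^{p-1}v_k(X-e)^{p-1-k},\qquad v_k=L((T-e)^k).$$
By (2.7), both $v_k$ and $c'^kv_{p-1-k}$ satisfy (1.3) with the new parameters for $0\le k\le p-2$. Their initial values are $1$ and $\Lambda^*(e)$, so
$$c'^kv_{p-1-k}=\Lambda^*(e)\,v_k\qquad(0\le k\le p-1).\tag{4.1}$$
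(For $e=0$, reflection congruences of this kind appear in [JV] and [MS].)

Let $\mathcal P$ be the space of polynomials of degree at most $n$, with the symmetric form $\langle f,g\rangle=L(fg)$. Its Gram determinant is $H_{n+1}$. Choose $d$ with $d^2=-c'$. The matrix
$$m_e=\frac1d\begin{pmatrix}e&c'-e^2\\1&-e\end{pmatrix}$$
has determinant $1$ and trace $0$. It acts on $\mathcal P$, viewed as the space of binary forms of degree $n$, by
$$J_e:(T-e)^k\mapsto d^{-n}c'^k(T-e)^{n-k}.$$
Thus $\det J_e=1$ and $J_e^2=(-1)^n$. By (4.1),
$$\langle J_ef,J_eg\rangle=\chi(e)\langle f,g\rangle.$$
Taking determinants gives $H_{n+1}=\chi(e)^{n+1}H_{n+1}$. This settles case (a), in which $n$ is even.

In case (b), $n$ is odd. The identity $\Pi'(e)+\Pi'(e')=(e-e')^2$ shows that $m_em_{e'}$ has trace zero, so the traceless matrices $m_e$ and $m_{e'}$ anticommute. Hence $J=J_e$ and $J'=J_{e'}$ are anticommuting isometries with square $-1$.

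The eigenspaces $\mathcal P_\pm$ of $J$ for $\pm\sqrt{-1}$ are totally isotropic, and $J'$ interchanges them. Each therefore has dimension $(p+1)/4$, which is odd. The form $\langle f,J'g\rangle$ on $\mathcal P_+$ is skew-symmetric, because
$$\langle f,J'g\rangle=\langle J'f,J'^2g\rangle=-\langle g,J'f\rangle.$$
So its radical contains a vector $f\ne0$. This vector is orthogonal to both $\mathcal P_+$ and $\mathcal P_-=J'\mathcal P_+$. Hence $H_{n+1}=0$ in $\mathbb F_p$. $\square$

*Proof of Theorem* 1.3. (i) For the Franel numbers, $\Pi(X)=X(X+1)(X-8)$, so $\Pi'(0)=-8$ and $\Pi'(-1)=9$. We have $\Lambda^*(0)=f_{p-1}=\sum_{k<p}(-1)^k=1$. By Section 3 and (3.1),
$$\Lambda^*(-1)=\sum_k\binom{p-1}kf_k=g_{p-1}=\Big(\frac{-3}p\Big).$$
Thus $\chi(0)=(\frac2p)$ and $\chi(-1)=(\frac3p)$. If $p\equiv5,13,17\pmod{24}$, at least one of these equals $-1$, and Lemma 4.1(a) applies.

(ii) For $u_k=B_k$, the two nonzero roots of $\Pi(X)=X(X^2-11X-1)$ are $e=\varphi^5=5\varphi+3$, where $\varphi^2=\varphi+1$. At these roots $\Pi'(e)=5\varphi^5(2\varphi-1)$.

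By the binomial theorem, $B_k$ is the constant term of $\big((1+s)(1+t)(1+s+t)/(st)\big)^k$. Hence $\Lambda^*(e)$ is the coefficient of $(st)^{p-1}$ in $C(s,t)^{p-1}$, where
$$C(s,t)=(1+s)(1+t)(1+s+t)-est.$$
This coefficient is unchanged by translations of $s$ and $t$. Indeed, $C^{p-1}$ has degree at most $2p-2$ in each variable, and $p\mid\binom j{p-1}$ for $p\le j\le2p-2$. A direct expansion gives
$$C(\varphi+s,\varphi+t)=\varphi^2s^2-\varphi st+\varphi^2t^2+st(s+t).$$
Only the quadratic part contributes to the coefficient of $(st)^{p-1}$. Using $\binom{2k}k\equiv\binom nk(-4)^k\pmod p$, we find
$$\Lambda^*(e)=\sum_{k=0}^n\binom{p-1}{2k}\binom{2k}k\varphi^{4k}\varphi^{2n-2k}=(\varphi^2-4\varphi^4)^n=\big(-\varphi^5(2\varphi-1)\big)^n.$$
So $\chi(e)=(\frac5p)$ for both nonzero roots.

If $p\equiv13,17\pmod{20}$, then $p\equiv1\pmod4$ and $(\frac5p)=-1$, so Lemma 4.1(a) applies. If $p\equiv11,19\pmod{40}$, then $p\equiv3\pmod8$ and $(\frac5p)=1$, so Lemma 4.1(b) applies. $\square$
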